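\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cube}{\operatorname{cube}}
\newcommand{\corner}{\operatorname{corner}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{Corners and cubes of every dimension\\ over simple groups of large rank}
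\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an alternating or finite simple classical group of large rank, and let $E\subseteq G^k$ have density $\delta$. We prove that, for almost every $g\in G$, the set $E$ contains a proportion at least $\delta^C-o(1)$ of the $k$-dimensional cubes with common difference $g$, where $C$ depends only on $k$. For na\"\i ve corners we obtain the optimal proportion $\delta^{k+1}$, with a power-saving error. Bounds of this strength are false in Abelian groups. The result for na\"\i ve corners also fails in $\SL_2(q)$ when $k=3$, and among finite simple groups it characterizes those of growing rank.
\end{abstract}

\section{Introduction}

The multidimensional Szemer\'edi Theorem of Furstenberg and Katznelson~\cite{FK78} extends the corners theorem of Ajtai and Szemer\'edi~\cite{AS74} to all dimensions. Its basic patterns make sense over any finite group $G$. Fix $k\geq 2$, let $\Omega:=\{0,1\}^k$, and for $\omega\in\Omega$ and $g\in G$ define
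\[T_\omega^g(x_1,\ldots,x_k):=(g^{\omega_1}x_1,\ldots,g^{\omega_k}x_k).\]
Write $T_i^g$ for the transformation that multiplies only the $i$th coordinate by $g$. A \textbf{cube} with common difference $g$ is a set of the form $\{T^g_\omega x:\omega\in\Omega\}$. It contains the \textbf{na\"\i ve corner}
\[\{x,\ T_1^gx,\ T_2^gx,\ \ldots,\ T_k^gx\}\]
and also the \textbf{BMZ corner}, named after~\cite{BMZ97},
\[\{x,\ T_1^gx,\ T_1^gT_2^gx,\ \ldots,\ T_1^g\cdots T_k^gx\}.\]
Let $m_G$ and $\mu$ be the uniform probability measures on $G$ and $G^k$. For $E\subseteq G^k$, set
\begin{align*}
\cube_E(g)&:=\mu\{x:\ T_\omega^gx\in E\ \hbox{for all}\ \omega\in\Omega\},\\
\corner_E(g)&:=\mu\{x:\ x,T_1^gx,\ldots,T_k^gx\in E\}.
\end{align*}

If $G$ is Abelian and $\mu(E)=\delta$, then hypergraph removal (see~\cite{Gow07}) bounds the averages of these functions below by a positive quantity depending only on $\delta$ and $k$. Behrend's construction~\cite{Beh46} shows that this quantity cannot be a power of $\delta$. When $k\geq 3$, there need not be even one nonzero common difference for which a polynomial bound holds~\cite{FSSSZ}.

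Recall that $G$ is \textbf{$D$-quasirandom} if its nontrivial irreducible complex representations all have dimension at least $D$~\cite{Gow08}. Following work of Bergelson and Tao~\cite{BT14} and of Bergelson, Robertson and Zorin-Kranich~\cite{BRZ}, Austin~\cite{Aus16} showed that such groups behave much better when $k=2$. For large $D$ and most $g$, he found a proportion $\delta^3-\eps$ of the na\"\i ve corners and a proportion $\delta^4-\eps$ of the BMZ corners inside $E$. The quasirandomness needed to find a BMZ corner was later reduced by Jaber, Lovett and Ostuni~\cite{JLO}. Zorin-Kranich~\cite{ZK17} proved that BMZ corners of any dimension occur for most $g$, but his lower bound on their number comes from hypergraph removal. I know of no polynomial lower bound in the literature for any of these patterns when $k\geq 3$.

This paper proves polynomial bounds in every dimension, and for whole cubes, over simple groups of large rank. Say that $G$ is \textbf{simple of degree $n$} if it is the alternating group $A_n$, or a simple group $\mathrm{PSL}_n(q)$, $\mathrm{PSU}_n(q)$, $\mathrm{PSp}_n(q)$ or $\mathrm{P}\Omega^{(\pm)}_n(q)$. There is no restriction on $q$.

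\begin{thmA}
For every $k$ there is a $C<\infty$ with the following property. Let $\eps>0$, and let $G$ be simple of degree $n$, where $n$ is sufficiently large in terms of $k$ and $\eps$. If $E\subseteq G^k$ and $\delta:=\mu(E)$, then
\[m_G\{g:\ \cube_E(g)\geq \delta^C-\eps\}\geq 1-\eps.\]
\end{thmA}

In particular, this holds for BMZ corners of every dimension. For na\"\i ve corners we can identify the best exponent and give a rate.

\begin{thmB}
For every $k$ there is a $c>0$ with the following property. If $G$ is simple of degree $n$, $E\subseteq G^k$, $\delta:=\mu(E)$ and $\eps>0$, then
\[m_G\{g:\ \corner_E(g)\geq \delta^{k+1}-\eps\}\geq 1-\mathrm{O}_k(n^{-c})/\eps.\]
\end{thmB}

Random sets show that $\delta^{k+1}$ cannot be increased. In view of Austin's theorem, one might expect Theorem B to hold for all sufficiently quasirandom groups. It does not: representations in positive characteristic are an obstruction.

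\begin{thmC}
Let $d\geq 2$ and $k:=d+1$. There are $\eps>0$ and $D<\infty$ with the following property. If $G$ is a finite $D$-quasirandom group that has an absolutely irreducible representation of dimension $d$ over some finite field, then some $E\subseteq G^k$ satisfies
\[\int\corner_E(g)\,\d g\leq \mu(E)^{k+1}-\eps.\]
\end{thmC}

This applies to $\SL_2(q)$ with $k=3$. More generally, a simple group of Lie type and bounded rank has a nontrivial absolutely irreducible representation of bounded dimension in its defining characteristic, and is highly quasirandom if it is large. So, by the classification of finite simple groups, Theorems B and C give a dichotomy. \emph{Along a sequence of non-Abelian finite simple groups of growing order, the bound $\delta^{k+1}-o(1)$ holds for most $g$ in every dimension $k$ if and only if the groups are eventually alternating or classical with degrees tending to infinity.}

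Theorems A and B rest on one observation, proved in Section~\ref{sec:generic}. Let $a$ and $b$ be suitably random commuting involutions in a group that contains a large symmetric group. Then, when tested against a product of three functions, the triple $(a,b,ab)$ looks like a triple of commuting involutions with no further relation. It follows that every bounded function on $G$ is Gowers-uniform on a random elementary Abelian subgroup, once its mean there is subtracted. This leads to Theorem B, which is proved with Theorem C in Section~\ref{sec:naive}. In Section~\ref{sec:cubes} we use the same observation to show that the statistics of cubes along such a subgroup agree with those of a model built from independent random variables. In that model a polynomial bound follows from the Cauchy--Schwarz Inequality, and no removal lemma is needed.

Our results do not settle Austin's question~\cite[Question 2]{Aus16} about counting na\"\i ve corners in arbitrary groups. They also leave the following open.

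\begin{question}
Does Theorem A hold for all sufficiently quasirandom groups, and in particular for $\SL_2(q)$?
\end{question}

\begin{question}
The proof of Theorem A uses compactness, and gives no bound on $n$. How large must $n$ be in terms of $k$ and $\eps$?
\end{question}

\section{Preliminaries}

\subsection{Estimates from probability}

We use the Gowers--Cauchy--Schwarz Inequality in the following form. Let $R$ be a nonempty finite set, and let $U=(U_t)_t$ be a finite family of independent random variables, each with an associated subset $R_t\subseteq R$. For each $t$ and each $\theta\in\{0,1\}^{R_t}$ take an independent copy $U_t^\theta$ of $U_t$, and define
\[U^\eta:=\big(U_t^{\eta|R_t}\big)_t\qquad\hbox{for}\ \eta\in\{0,1\}^R.\]

\begin{lemma}\label{lem:CS}
Let $F$ be a bounded real measurable function. For each $\rho\in R$, let $H_\rho$ be a $[-1,1]$-valued measurable function that depends only on those $U_t$ with $\rho\notin R_t$. Then
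\[\Big|\bbE\, F(U)\prod_{\rho\in R}H_\rho(U)\Big|^{2^{|R|}}\leq\bbE\prod_{\eta\in\{0,1\}^R}F(U^\eta).\]
\end{lemma}

\begin{proof}
Choose $\rho\in R$, condition on the variables with $\rho\notin R_t$, and apply Cauchy--Schwarz to remove $H_\rho$. This bounds the square of the expectation by an expression of the same kind, in which each variable with $\rho\in R_t$ has been duplicated and each remaining function has been replaced by the product of its two versions. Repeat for the other elements of $R$.
\end{proof}

The next inequality is due to Chu~\cite[Lemma 1.6]{Chu11}. We use it just as in~\cite{Aus16}.

\begin{lemma}\label{lem:Chu}
If $f$ is a bounded non-negative random variable and $\Sigma_1,\ldots,\Sigma_k$ are $\sigma$-subalgebras, then
\[\bbE\Big(f\prod_{i=1}^k\bbE(f\,|\,\Sigma_i)\Big)\geq(\bbE f)^{k+1}.\]
\end{lemma}

We also need the Aldous--Hoover representation theorem; see~\cite[Chapter 7]{Kal05}. Here $\bbN=\{0,1,2,\ldots\}$.

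\begin{proposition}\label{prop:AH}
Let $\cE$ be a finite set. Let $(Y_{\mathbf n})_{\mathbf n\in\bbN^\cE}$ be a random array with entries in a standard Borel space, whose law is invariant under separate permutations of the $|\cE|$ copies of $\bbN$. Then there is a Borel function $\Phi$ such that the array has the same law as
\[\Big(\Phi\big((U_{I,\mathbf n|I})_{I\subseteq\cE}\big)\Big)_{\mathbf n\in\bbN^\cE},\]
where the variables $U_{I,\mathbf m}$, for $I\subseteq\cE$ and $\mathbf m\in\bbN^I$, are independent and uniform in $[0,1]$.
\end{proposition}

\subsection{Estimates from representation theory}

Let $P_m$ be the extraspecial group of order $2^{2m+1}$ whose underlying set is $\{\pm1\}\times\bbF_2^m\times\bbF_2^m$ and whose product is
\[(s,x,y)(s',x',y'):=\big(ss'(-1)^{y\cdot x'},\ x+x',\ y+y'\big).\]
Its centre is generated by $z:=(-1,0,0)$, and $ba\in\{ab,abz\}$ for all $a,b\in P_m$. It has one irreducible representation in which $z$ acts as $-1$, and that has dimension $2^m$. The next lemma is Gowers' eigenvalue argument from~\cite{Gow08}.

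\begin{lemma}\label{lem:odd}
Let $u_1,u_2,v:P_m\to[-1,1]$, and suppose that $v(az)=-v(a)$ for all $a$. Then
\[\big|\bbE_{a,b\in P_m}u_1(a)u_2(b)v(ab)\big|\leq 2^{-m/2}.\]
\end{lemma}

\begin{proof}
Let $(Mu)(a):=\bbE_bv(ab)u(b)$. The operator $MM^*$ commutes with right translations, and $z$ acts as $-1$ on its range. Hence each of its nonzero eigenvalues has multiplicity at least $2^m$. Its trace is $\|v\|_2^2\leq1$, so $\|M\|^2\leq2^{-m}$.
\end{proof}

Next let $q$ be a power of $2$, and let $K_q$ be the group of upper unitriangular $3\times3$ matrices over $\bbF_q$. Its centre $Z_q$ is elementary Abelian of order $q$, and every irreducible representation that is nontrivial on $Z_q$ has dimension $q$. The following is a relative version of the estimate behind Austin's theorem on na\"\i ve corners.

\begin{lemma}\label{lem:swap}
For any unitary representation $\rho$ of $K_q\times K_q$ and any vector $u$,
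\[\big\|\bbE_{h\in K_q}\rho(h,h^{-1})u\big\|^2\leq\big\|\bbE_{h\in Z_q}\rho(h,e)u\big\|^2+q^{-2}\|u\|^2.\]
\end{lemma}

\begin{proof}
We may assume that $\rho(h,h')=\pi(h)\otimes\pi'(h')$ with $\pi$ and $\pi'$ irreducible. If $\pi$ is trivial on $Z_q$, then the first term on the right is $\|u\|^2$. Otherwise, by the Schur Orthogonality Relations, $\bbE_h\pi(h)\otimes\pi'(h^{-1})$ is zero if $\pi'\not\cong\pi$, and is $q^{-1}$ times the flip of the tensor factors if $\pi'=\pi$.
\end{proof}

Finally, we quote three results about characters.

\begin{proposition}\label{prop:chars}\leavevmode
\begin{enumerate}
\item[(i)] {\rm(Larsen and Shalev~\cite{LS08}.)} If $\sigma\in S_n$ has at most $f\geq1$ fixed points, then every irreducible character $\chi$ of $S_n$ satisfies
\[|\chi(\sigma)|\leq\chi(1)^{1-\frac{\log(n/f)}{2\log n}+o(1)},\]
uniformly as $n\to\infty$.
\item[(ii)] {\rm(Larsen and Tiep~\cite{LT24}.)} There is an absolute constant $c>0$ such that, if $G$ is a finite simple group of Lie type, $\chi$ is an irreducible character and $g\in G$ has conjugacy class $g^G$, then
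\[|\chi(g)|\leq\chi(1)^{1-c\log|g^G|/\log|G|}.\]
\item[(iii)] {\rm(Liebeck and Shalev~\cite{LS05}.)} For non-Abelian finite simple groups $G$, one has $\sum_{\chi\neq1}\chi(1)^{-2}\to0$ as $|G|\to\infty$.
\end{enumerate}
\end{proposition}

\section{Generic tuples of involutions}\label{sec:generic}

\subsection{Generic copies and rich groups}

Let $N$ be a power of $2$, and let $G$ be a finite group with a distinguished subgroup identified with $S_N$. Any $2$-group $K$ of order at most $N$ acts freely on $\{1,\ldots,N\}$, and any two of the resulting embeddings $\iota_0:K\to S_N$ are conjugate in $S_N$. (This fact underlies Hall's construction of his universal group~\cite{Hal59}.) A \textbf{generic copy} of $K$ in $G$ is a random homomorphism
\[\iota:K\to G,\qquad \iota(h):=\gamma\,\iota_0(h)\,\gamma^{-1},\]
where $\gamma$ is uniform in $G$. Its law does not depend on $\iota_0$. Consequently, \emph{the composition of a generic copy of $K$ with any injective homomorphism $K'\to K$ is a generic copy of $K'$}.

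A \textbf{generic $d$-tuple} is the image of a basis under a generic copy of $\bbF_2^d$. Thus any $d$ linearly independent elements of an elementary Abelian subgroup of $K$ are sent by $\iota$ to a generic $d$-tuple. In the estimates below, $N$ is tacitly assumed large enough for the generic copies in question to exist.

Let $\nu$ be the law of a generic $1$-tuple. It is the uniform measure on the conjugacy class in $G$ of a fixed-point-free involution $\sigma\in S_N$. For $r\geq4$, call $G$ \textbf{$(N,r)$-rich} if
\[\|\nu^{*r}-m_G\|_{\ell^1}\leq 1/N.\]
In that case $|\chi(\sigma)/\chi(1)|^r\leq1/N$ for every nontrivial irreducible character $\chi$. Hence convolution by $\nu$ has norm at most $N^{-1/r}$ on the mean-zero functions in $L^2(G)$.

\begin{proposition}\label{prop:rich}
There is an absolute constant $r$ such that, for all large $n$, every simple group of degree $n$ is $(N,r)$-rich, where $N$ is the largest power of $2$ not exceeding $\sqrt n$.
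\end{proposition}

\begin{proof}
If $t$ is a multiple of $2N$, then the diagonal action on $t/N$ blocks embeds $S_N$ in $A_t$, and $\sigma$ has no fixed points among these $t$ letters.

For $G=A_n$, take the largest such $t\leq n$. Then $\sigma$ fixes fewer than $2\sqrt n$ of the $n$ letters. Its class in $S_n$ does not split in $A_n$, so an irreducible character of $S_n$ and its constituents on $A_n$ have the same normalized value at $\sigma$. By Proposition~\ref{prop:chars}(i), for large $n$,
\begin{equation}\label{eq:ratio}
|\chi(\sigma)|/\chi(1)\leq\chi(1)^{-c}
\end{equation}
for every irreducible character $\chi$ of $G$, where $c>0$ is absolute.

For a classical group $G$, take the largest such $t\leq n/2-1$, so that $t\geq n/4$. The stabilizer of a $t$-dimensional subspace (totally singular, if there is a form) provides a homomorphism $\SL_t(q)\to G$ with central kernel. Permutation matrices now embed $A_t$, and hence $S_N$, in $G$. After reordering the basis, $\sigma$ is the block matrix $\left(\begin{smallmatrix}0&I\\ I&0\end{smallmatrix}\right)$. Its conjugates by the matrices $\left(\begin{smallmatrix}I&B\\0&I\end{smallmatrix}\right)$ are the matrices $\left(\begin{smallmatrix}B&I-B^2\\ I&-B\end{smallmatrix}\right)$, and these are distinct modulo scalars. Therefore
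\[|\sigma^G|\geq q^{t^2/4}\geq q^{n^2/64}\geq|G|^{1/64},\]
and Proposition~\ref{prop:chars}(ii) gives~\eqref{eq:ratio} again.

In both cases $G$ is simple and contains $A_t$, so $\chi(1)\geq t-1\geq N$ for all $\chi\neq1$. If $r\geq3/c$, then Plancherel's formula and Proposition~\ref{prop:chars}(iii) give
\[\|\nu^{*r}-m_G\|_{\ell^1}^2\leq\sum_{\chi\neq1}\chi(1)^{2-2cr}\leq N^{-2}\sum_{\chi\neq1}\chi(1)^{-2}\leq N^{-2}.\qedhere\]
\end{proof}

From now on, richness is the only property of these groups that we use.

\subsection{Replacing products by new generators}

The next proposition is the central estimate. It is a robust form of the phenomenon behind the Mermin--Peres magic square~\cite{Mer90}: when $m\geq2$, no $\pm1$-valued function on $P_m$ can be multiplicative on every elementary Abelian subgroup and take the value $-1$ at $z$. It has force in $G$ because, in a generic copy, $z$ is indistinguishable from the other generators of such a subgroup.

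\begin{proposition}\label{prop:key}
Let $(h_1,\ldots,h_j,a,b,c)$ be a generic $(j+3)$-tuple, and write $h=(h_1,\ldots,h_j)$. For any $u_1,u_2,u_3:G^{j+1}\to[-1,1]$,
\[\bbE\,u_1(h,a)u_2(h,b)u_3(h,ab)=\bbE\,u_1(h,a)u_2(h,b)u_3(h,c)+\mathrm{O}_j(N^{-1/4}).\]
\end{proposition}

\begin{proof}
Let $\Delta$ be the difference of the two expectations. Let $m$ be maximal with $2^{j+2m+1}\leq N$; we may assume that $m\geq3$. Take a generic copy $\iota$ of $\bbF_2^j\times P_m$, and let $h$ be the image of the basis of $\bbF_2^j$. Define functions on $P_m$ by
\[u_i'(a):=1_{\{a^2=e\}}\,u_i(h,\iota(a))\quad(i=1,2),\qquad v(a):=\tfrac12\big(u_3(h,\iota(a))-u_3(h,\iota(az))\big).\]

Let $\cT$ be the set of pairs $(a,b)\in P_m^2$ for which $a,b,z$ are a basis of an elementary Abelian subgroup. For each such pair, $(h,\iota(a),\iota(b),\iota(abz))$ is a generic tuple. Hence
\begin{equation}\label{eq:Delta}
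\Delta=2\,\bbE_\iota\,\bbE_{(a,b)\in\cT}\,u'_1(a)u'_2(b)v(ab).
\end{equation}

Since $v$ changes sign under multiplication by $z$, we have
\[1_{\{ab=ba\}}v(ab)=\tfrac12\big(v(ab)+v(ba)\big).\]
Two applications of Lemma~\ref{lem:odd} therefore show that, for every $\iota$,
\begin{equation}\label{eq:allpairs}
\big|\bbE_{a,b\in P_m}1_{\{ab=ba\}}u'_1(a)u'_2(b)v(ab)\big|\leq2^{-m/2}.
\end{equation}

Only pairs with $a^2=b^2=(ab)^2=e$ contribute to~\eqref{eq:allpairs}. To count them, let $\beta(s,x,y):=(-1)^{x\cdot y}$, so that $a^2=e$ if and only if $\beta(a)=1$. Their density is
\[\tfrac18\bbE_{a,b}(1+\beta(a))(1+\beta(b))(1+\beta(ab))=\tfrac18\big(1+3\cdot2^{-m}+3\cdot4^{-m}+4^{-m}\big)\geq\tfrac18.\]
Such a pair lies in $\cT$ unless one of $a$, $b$, $ab$ is central, and those exceptions have density at most $3\cdot4^{-m}$. So $\cT$ has density at least $1/16$, and~\eqref{eq:Delta} and~\eqref{eq:allpairs} give
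\[|\Delta|\leq32\big(2^{-m/2}+3\cdot4^{-m}\big)=\mathrm{O}_j(N^{-1/4}).\qedhere\]
\end{proof}

\begin{corollary}\label{cor:replace}
Let $B_0,\ldots,B_s$ be disjoint finite sets with $s\geq1$, and let $W:=B_1\times\cdots\times B_s$. Suppose that the elements $a_i$, $i\in B_0\cup\cdots\cup B_s$, and $c_w$, $w\in W$, together form a generic tuple. Write $h:=(a_i)_{i\in B_0}$. For any $[-1,1]$-valued functions $u_w$,
\[\bbE\prod_{w\in W}u_w(h,a_{w_1}\cdots a_{w_s})=\bbE\prod_{w\in W}u_w(h,c_w)+\mathrm{O}(N^{-1/4}),\]
where the implied constant depends only on $s$ and the sizes of the $B_i$.
\end{corollary}

\begin{proof}
For $s=1$ the expectations are equal. For $s=2$, replace the products $a_ia_j$ by the new generators $c_{(i,j)}$ one at a time. At each step, no other factor involves both $a_i$ and $a_j$. So Proposition~\ref{prop:key} applies, with the other generators in use serving as parameters.

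For $s>2$, group the factors according to $(w_1,w_2)$, and apply the case $s=2$ with $B_0\cup B_3\cup\cdots\cup B_s$ in place of $B_0$. This replaces $B_1$ and $B_2$ by a single set of new generators, and we conclude by induction.
\end{proof}

\subsection{Uniformity and concentration}

In this subsection $G$ is $(N,r)$-rich.

\begin{corollary}\label{cor:uniform}
Let $\psi:G\to[-1,1]$ have mean zero, and let $(a_{i,0},a_{i,1})_{i=1}^s$ be a generic $2s$-tuple. Then
\[\bbE\int\prod_{\eta\in\{0,1\}^s}\psi(a_{1,\eta_1}\cdots a_{s,\eta_s}g)\,\d g=\mathrm{O}_s(N^{-1/r}).\]
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:replace}, we may replace the $2^s$ products by a generic $2^s$-tuple. Let $\iota$ be a generic copy of the elementary Abelian group $A$ of order $N$. A uniformly random $2^s$-tuple in $A$ is linearly independent with probability $1-\mathrm{O}_s(1/N)$. So, up to an error $\mathrm{O}_s(N^{-1/4})$, our expression equals
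\[\bbE_\iota\int\big(\bbE_{a\in A}\psi(\iota(a)g)\big)^{2^s}\,\d g.\]
This is non-negative, and at most
\[\bbE_\iota\int\big(\bbE_{a\in A}\psi(\iota(a)g)\big)^2\,\d g\leq\Big|\iint\psi(wg)\psi(g)\,\d g\,\nu(\d w)\Big|+\frac1N\leq N^{-1/r}+\frac1N.\qedhere\]
\end{proof}

We next recall the standard encoding of a pattern as a simplex, as in~\cite{Sol04,Gow07}. Identify $\Omega$ with $\bbF_2^k$. If $A$ is a vector space over $\bbF_2$ and $a\in A$, let $\omega\otimes a:=(\omega_1a,\ldots,\omega_ka)\in A^k$. For $v=(v_\omega)_\omega\in A^\Omega$, define
\begin{equation}\label{eq:simplex}
y_\omega(v):=\sum_{\omega'\in\Omega}(\omega+\omega')\otimes v_{\omega'}=y_0(v)+\omega\otimes\sum_{\omega'\in\Omega}v_{\omega'}.
\end{equation}
These points form a cube with common difference $\sum_{\omega'}v_{\omega'}$, and $y_\omega(v)$ does not depend on $v_\omega$.

\begin{proposition}\label{prop:constant}
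Let $f_\omega:G^k\to[-1,1]$ for $\omega\in\Omega$, and let $\phi(g):=\int\prod_\omega f_\omega(T_\omega^gx)\,\d x$. Then
\[\Big\|\phi-\int\phi\Big\|_2=\mathrm{O}_k(N^{-c})\quad\hbox{for some}\ c=c(k,r)>0.\]
\end{proposition}

\begin{proof}
Let $\psi:=(\phi-\int\phi)/2$. It suffices to bound $\int\psi\phi=2\|\psi\|_2^2$. Let $A$ and $\iota$ be as in the last proof, let $\iota$ act coordinatewise on $A^k$, and let $v$ be uniform in $A^\Omega$. Replacing $g$ by $g\,\iota(\sum_\omega v_\omega)$ and $x$ by $\iota(y_0(v))x$ gives
\[\int\psi\phi=\bbE_{g,x,\iota,v}\ \psi\Big(g\,\iota\Big(\sum_\omega v_\omega\Big)\Big)\prod_\omega f_\omega\big(T_\omega^g\,\iota(y_\omega(v))x\big).\]
The factor $f_\omega$ does not involve $v_\omega$, so Lemma~\ref{lem:CS} gives
\[\Big|\int\psi\phi\Big|^{2^{|\Omega|}}\leq\bbE\prod_{\eta\in\{0,1\}^\Omega}\psi\Big(g\,\iota\Big(\sum_\omega v_{\omega,\eta_\omega}\Big)\Big),\]
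where the $v_{\omega,0}$ and $v_{\omega,1}$ are independent and uniform in $A$. They are linearly independent with probability $1-\mathrm{O}_k(1/N)$. Also, $g\iota g^{-1}$ is a generic copy independent of $g$. Corollary~\ref{cor:uniform} therefore bounds the right-hand side by $\mathrm{O}_k(N^{-1/r})$.
\end{proof}

\section{Na\"\i ve corners}\label{sec:naive}

\subsection{Proof of Theorem B}

Let $\Sigma_i$ be the algebra of $T_i$-invariant subsets of $G^k$, so that $\bbE(\,\cdot\,|\,\Sigma_i)$ averages over the $i$th coordinate.

\begin{proposition}\label{prop:naive}
Let $G$ be $(N,r)$-rich and let $f_0,\ldots,f_k:G^k\to[-1,1]$. If $\bbE(f_i\,|\,\Sigma_i)=0$ for some $i\geq1$, then
\[\int\Big|\int f_0(x)\prod_{j=1}^kf_j(T_j^gx)\,\d x\Big|\,\d g=\mathrm{O}_k(N^{-c})\quad\hbox{for some}\ c=c(k,r)>0.\]
\end{proposition}

\begin{proof}
By symmetry we may take $i=1$. By Proposition~\ref{prop:constant}, it suffices to bound the same double integral without the absolute value. Call it $\Lambda$.

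Let $q$ be the largest power of $2$ with $q^{3k}\leq N$. A generic copy of $K_q^k$ provides $k$ commuting subgroups $K^{(1)},\ldots,K^{(k)}$ of $G$, with centres $Z^{(1)},\ldots,Z^{(k)}$. For $h\in K^{(j)}$, define
\[R_1^h:=T_1^h\qquad\hbox{and}\qquad R_j^h:=T_1^hT_j^{h^{-1}}\quad(j\geq2).\]
Transformations $R_j^h$ with different values of $j$ commute.

Choose $h_j\in K^{(j)}$ independently and uniformly. In $\Lambda$, replace $g$ by $gh_1\cdots h_k$, and replace $x_j$ by $h_j^{-1}x_j$ for each $j\geq2$. After this substitution, the factor $f_0$ does not involve $h_1$, and for $j\geq2$ the factor $f_j$ does not involve $h_j$. The factor $f_1$ becomes $F(R_1^{h_1}\cdots R_k^{h_k}x)$, where $F:=f_1\circ T_1^g$. Hence Lemma~\ref{lem:CS} gives
\begin{equation}\label{eq:box}
|\Lambda|^{2^k}\leq\bbE\int\prod_{\eta\in\{0,1\}^k}F\big(R_1^{h_{1,\eta_1}}\cdots R_k^{h_{k,\eta_k}}x\big)\,\d x.
\end{equation}

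For any $j$, the right-hand side is an average of quantities $\|\bbE_{h\in K^{(j)}}H\circ R_j^h\|_2^2$, where $|H|\leq1$ is the product formed using the other $k-1$ directions. We have
\[\big\|\bbE_{h\in K^{(j)}}H\circ R_j^h\big\|_2^2\leq\big\|\bbE_{h\in Z^{(j)}}H\circ T_1^h\big\|_2^2+q^{-2}.\]
For $j=1$ this is a comparison of two nested orthogonal projections, and for $j\geq2$ it is Lemma~\ref{lem:swap}. The new transformations still commute with those in the other directions. So we can make this replacement in~\eqref{eq:box} for each $j$ in turn, and obtain
\[|\Lambda|^{2^k}\leq kq^{-2}+\bbE\int\prod_{\eta\in\{0,1\}^k}f_1\big(g\,z_{1,\eta_1}\cdots z_{k,\eta_k}x_1,\ x_2,\ldots,x_k\big)\,\d x,\]
where $z_{j,0}$ and $z_{j,1}$ are independent and uniform in $Z^{(j)}$.

With probability $1-\mathrm{O}_k(1/q)$ these $2k$ elements are linearly independent, and conditionally on this they form a generic tuple. For fixed $g,x_2,\ldots,x_k$, the function $x_1\mapsto f_1(gx_1,x_2,\ldots,x_k)$ has mean zero. Corollary~\ref{cor:uniform} now gives $|\Lambda|^{2^k}=\mathrm{O}_k(1/q+N^{-1/r})$.
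\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $n$ is large. Let $f:=1_E$. In the expression
\[\corner_E(g)=\int f(x)\prod_{i=1}^kf(T_i^gx)\,\d x,\]
replace the $i$th factor of the product by $\bbE(f\,|\,\Sigma_i)(x)$, for each $i$ in turn. Each replacement creates an error of the kind in Proposition~\ref{prop:naive}. Together with Proposition~\ref{prop:rich}, this gives
\[\int\Big|\corner_E(g)-\int f\prod_{i=1}^k\bbE(f\,|\,\Sigma_i)\,\d\mu\Big|\,\d g=\mathrm{O}_k(n^{-c})\]
for some $c=c(k)>0$. The result follows from Lemma~\ref{lem:Chu} and Markov's Inequality.
\end{proof}

\subsection{Proof of Theorem C}

Let $V=\bbF^d$ be the given representation. By extending scalars, we may assume that $|\bbF|\geq D$. In this subsection $o(1)$ refers to the limit $D\to\infty$ with $d$ fixed.

\begin{lemma}\label{lem:escape}
The proportion of $G$ that is mapped into any given proper affine subspace of $\End(V)$ is $o(1)$, uniformly in that subspace.
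\end{lemma}

\begin{proof}
By Burnside's Theorem, the image of $G$ spans $\End(V)$. The differences of its elements span a nonzero two-sided ideal, so its affine span is also $\End(V)$.

Let $p_j$ be the largest proportion of $G$ mapped into an affine subspace of dimension at most $j$, and let $p_{-1}:=0$. Let $W$ be such a subspace, with $j<d^2$ and with nonempty pre-image $S\subseteq G$. The subgroup $\{h:hW=W\}$ is proper, since otherwise $W$ would contain the image of $G$. By quasirandomness, its index is at least $D$. For $h$ outside it, $W\cap hW$ is empty or has dimension less than $j$. Therefore
\[m_G(S)^2=\int m_G(S\cap hS)\,\d h\leq1/D+p_{j-1}.\]
So $p_j^2\leq1/D+p_{j-1}$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem C]
\emph{Step 1: an identity.} For $u=(u_1,\ldots,u_k)\in V^k$, let
\[\alpha_i(u):=(-1)^i\det(u_1,\ldots,u_{i-1},u_{i+1},\ldots,u_k)\,u_i.\]
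These maps are multilinear, and $\sum_i\alpha_i=0$ by Cramer's Rule. For $g\in\End(V)$, let $T_l^g$ apply $g$ to $u_l$, and let $T_0^g$ be the identity. Since $\alpha_i(T_i^gu)=g\alpha_i(u)$, we have
\begin{equation}\label{eq:cramer}
\sum_{i=1}^k\alpha_i(T_i^gu)=0.
\end{equation}

\emph{Step 2: excluding other identities.} Consider an expression
\begin{equation}\label{eq:Theta}
\Theta(g,u)=\sum_{l=0}^ks_l\,\alpha_{i(l)}(T_l^gu),
\end{equation}
where the $s_l\in\{0,\pm1\}$ are not all zero. We claim that, if it vanishes on all of $\End(V)\times V^k$, then $s_0=0$, while $s_l\neq0$ and $i(l)=l$ for every $l\geq1$.

Taking $g=0$ shows that $s_0=0$. Now let $u_1,\ldots,u_d$ be a basis and let $u_k:=-(u_1+\cdots+u_d)$. Let $M_l\in\End(V)$ be obtained from $s_l\alpha_{i(l)}(u)$ by varying the $l$th argument. The vectors $gu_1,\ldots,gu_k$ are arbitrary subject to having sum zero, so the identity $\sum_lM_l(gu_l)=0$ forces $M_1=\cdots=M_k$.

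When $s_l\neq0$, the map $M_l$ is a nonzero scalar if $i(l)=l$, and has image $\bbF u_{i(l)}$ otherwise. Thus the common value of the $M_l$ is nonzero, and so is every $s_l$ with $l\geq1$. Since $d\geq2$, the lines $\bbF u_i$ are distinct. If the common value had rank one, there would therefore be an $i$ with $i(l)=i\neq l$ for all $l\geq1$, which is absurd for $l=i$. This proves the claim.

\emph{Step 3: a random set.} Choose $v_1,\ldots,v_k\in V$ and an additive character $\chi$ of $V$, independently and uniformly. Put $\zeta_1:=-1$ and $\zeta_i:=1$ for $i\geq2$, and define $f:G^k\to[0,1]$ by
\[f(x):=\frac12+\frac1{4k}\sum_{i=1}^k\sum_{s=\pm1}\zeta_i\,\chi\big(s\,\alpha_i(x_1v_1,\ldots,x_kv_k)\big).\]
Include each $x$ in $E$ independently with probability $f(x)$. The points of a corner are distinct when $g\neq e$, so
\[\bbE\int\corner_E(g)\,\d g=\bbE\iint\prod_{l=0}^kf(T_l^gx)\,\d x\,\d g+o(1).\]

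Expand the product. Besides the constant $2^{-k-1}$, we get boundedly many terms. Each is a coefficient times the probability that an expression~\eqref{eq:Theta} vanishes for uniformly random $g\in G$ and $u\in V^k$.

If $\Theta$ is not identically zero, then those $g$ for which $\Theta(g,\cdot)\equiv0$ lie in a proper affine subspace of $\End(V)$. For any other $g$, the multilinear map $\Theta(g,\cdot)$ vanishes with probability at most $k/|\bbF|$. By Lemma~\ref{lem:escape}, such terms contribute $o(1)$. If $\Theta$ is identically zero, then Step 2 shows that its coefficient is $-\frac12(4k)^{-k}$, and~\eqref{eq:cramer} provides at least one such term. Hence
\[\bbE\int\corner_E(g)\,\d g\leq2^{-k-1}-\tfrac12(4k)^{-k}+o(1).\]
Similarly $\bbE\mu(E)=1/2+o(1)$, so $\bbE\mu(E)^{k+1}\geq2^{-k-1}-o(1)$ by convexity. For large $D$, some outcome satisfies the theorem with $\eps:=\frac14(4k)^{-k}$.
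\end{proof}

\section{Cubes}\label{sec:cubes}

Most of the work for Theorem A lies in counting cubes whose common difference has law $\nu$. This step does not need richness. Let
\[C_0:=2^{\,2^{|\Omega|-1}-1}.\]

\begin{proposition}\label{prop:class}
For every $k$ and $\eps>0$ there is an $N_0$ with the following property. If $N\geq N_0$ is a power of $2$, $G$ is a finite group containing $S_N$, and $E\subseteq G^k$, then
\[\int\cube_E\,\d\nu\geq\mu(E)^{C_0}-\eps.\]
\end{proposition}

We suppose that this fails for some $k$ and $\eps$, and derive a contradiction in the next three subsections.

\subsection{A limiting random function}

Take a sequence of counterexamples with $N\to\infty$ and $\mu(E)\to\delta$. Let $V$ be a vector space over $\bbF_2$ with a countably infinite basis. For a finite-dimensional subspace $V_0$, consider the random function
\[y\mapsto1_E(\iota(y)x)\qquad(y\in V_0^k),\]
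where $\iota$ is a generic copy of $V_0$ and $x\in G^k$ is independent and uniform. The laws of these functions are consistent under restriction. Along a subsequence they all converge, and the limits define a random function $\xi:V^k\to\{0,1\}$.

For a subspace $V_0$ and a vector $w$, write
\[\xi_{V_0}[w]:=\big(\xi(y+\omega\otimes w)\big)_{y\in V_0^k,\ \omega\in\Omega}.\]
The function $\xi$ has the following properties.
\begin{enumerate}
\item[(a)] For all $y\in V^k$ and $a\in V\setminus\{0\}$,
\[\bbE\xi(y)=\delta\qquad\hbox{and}\qquad\bbE\prod_{\omega\in\Omega}\xi(y+\omega\otimes a)\leq\delta^{C_0}-\eps.\]
\item[(b)] If $V_0$ is a subspace and $L:V_0\to V$ is linear and injective, then $\xi\circ L$ has the same law as $\xi|V_0^k$. Here $L$ acts coordinatewise.
\item[(c)] Let $V_0$ be a subspace, and let $B_1,\ldots,B_s$ be disjoint finite subsets of $V$ whose union is linearly independent modulo $V_0$. Let the vectors $c_w$, for $w\in B_1\times\cdots\times B_s$, also be linearly independent modulo $V_0$. Then the families
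\[\big(\xi_{V_0}[w_1+\cdots+w_s]\big)_w\qquad\hbox{and}\qquad\big(\xi_{V_0}[c_w]\big)_w\]
have the same law.
\end{enumerate}
Property (a) holds because $\iota(y)x$ is uniform and independent of $\iota$, while $\iota(a)$ has law $\nu$. For (b) and (c), it suffices to consider finite-dimensional $V_0$. Then (b) is the restriction property of generic copies. For (c), observe that before passing to the limit, and for fixed $x$, the array $\xi_{V_0}[w]$ is a finite-valued function of $\iota|V_0$ and $\iota(w)$. So (c) follows by applying Corollary~\ref{cor:replace} to indicator functions.

\subsection{Types}

Using the notation~\eqref{eq:simplex}, define
\[\Xi(v):=\big(\xi(y_\omega(v))\big)_{\omega\in\Omega}\qquad\hbox{for}\ v\in V^\Omega.\]
We record the information carried by part of $v$ by completing it with auxiliary vectors in all possible ways. This device is standard in the theory of exchangeable arrays~\cite{Aus08,Kal05}.

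Choose disjoint infinite sets $\cA_\omega$, $\omega\in\Omega$, of basis vectors of $V$, leaving infinitely many basis vectors unused. Call a family of vectors \textbf{free} if it is linearly independent modulo the span of $\bigcup_\omega\cA_\omega$. For $S\subsetneq\Omega$ and a free family $v_S=(v_\omega)_{\omega\in S}$, the \textbf{type} of $v_S$ is
\[\tau_S(v_S):=\Big(\Xi(v'):\ v'\in\prod_{\omega\in S}(\cA_\omega\cup\{v_\omega\})\times\prod_{\omega\notin S}\cA_\omega\Big).\]
We regard $v_\omega$ as a formal extra symbol in the index set, so that all $S$-types lie in one compact metrizable space. Three facts are immediate:
\begin{itemize}
\item the law of $\tau_S(v_S)$ is the same for all free $v_S$, by (b);
\item $\tau_S(v_S)$ determines $\tau_{S'}(v_{S'})$ for each $S'\subseteq S$;
\item if $S=\Omega\setminus\{\omega\}$, then $\tau_S(v_S)$ determines $\xi(y_\omega(v))$, since this does not depend on $v_\omega$.
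\end{itemize}
For $S\neq\emptyset$, call a bounded Borel function $F$ of $S$-types \textbf{primitive} if
\[\bbE\big(F(\tau_S(v_S))\ \big|\ \tau_{S'}(v_{S'}):\ S'\subsetneq S\big)=0.\]

\begin{lemma}\label{lem:types}
Let $W_\omega$, $\omega\in\Omega$, be disjoint finite sets, possibly empty, whose union is free. Let $v_S\in\prod_{\omega\in S}W_\omega$, and let $\cG$ be the $\sigma$-algebra generated by
\[\Big\{\Xi(v'):\ v'\in\prod_{\omega\in\Omega}(\cA_\omega\cup W_\omega),\ v'_S\neq v_S\Big\}.\]
If $F$ is primitive, then $\bbE(F(\tau_S(v_S))\,|\,\cG)=0$.
\end{lemma}

\begin{proof}
Let $\cG_0\subseteq\cG$ be generated by the types $\tau_{S'}(v_{S'})$ with $S'\subsetneq S$. Let $F_0$ be any function of finitely many coordinates of $\tau_S(v_S)$. For each $\omega$, choose a bijection from $\cA_\omega\cup W_\omega$ onto $\cA_\omega\cup\{v_\omega\}$ if $\omega\in S$, and onto $\cA_\omega$ otherwise. We can arrange that these bijections fix $v_S$ and the finitely many auxiliary vectors involved in $F_0$.

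The bijections extend to an injective linear map on the span of their domains. That map fixes $F_0$ and carries the generators of $\cG$ to the generators of $\cG_0$. By (b),
\[\|\bbE(F_0\,|\,\cG)\|_2=\|\bbE(F_0\,|\,\cG_0)\|_2.\]
Since $\cG_0\subseteq\cG$, these two conditional expectations are equal. By approximation in $L^2$, the same holds with $F(\tau_S(v_S))$ in place of $F_0$.
\end{proof}

\subsection{A model built from independent variables}

We now parametrize the \emph{degenerate} cubes, which are those with $\sum_\omega v_\omega=0$. Let $\cE$ be the set of edges of the complete graph on $\Omega$. For $S\subseteq\Omega$, let $\partial S$ be the set of edges with exactly one end in $S$. Choose a free family $(u_{e,i})_{e\in\cE,\,i\in\bbN}$, and define
\[v_\omega(\mathbf n):=\sum_{e\ni\omega}u_{e,\mathbf n_e}\qquad\hbox{for}\ \mathbf n\in\bbN^\cE.\]
Then $\sum_\omega v_\omega(\mathbf n)=0$. Nevertheless, $v_S(\mathbf n)$ is free for every $S\subsetneq\Omega$, because each $\omega\in S$ lies on an edge of $\partial S$ that contains no other member of $S$.

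By (b), Proposition~\ref{prop:AH} applies to the array
\[Y_{\mathbf n}:=\big(\tau_S(v_S(\mathbf n))\big)_{S\subsetneq\Omega}.\]
Let $\Phi=(\Phi_S)_{S\subsetneq\Omega}$ be the resulting function, and let $U=(U_I)_{I\subseteq\cE}$ be independent uniform variables. We note two properties of $\Phi$.

First, $\tau_S(v_S(\mathbf n))$ is unaffected by changing $\mathbf n_e$ for all edges $e$ inside $\Omega\setminus S$. So, after modification on a null set,
\begin{equation}\label{eq:depends}
\Phi_S(U)\ \hbox{depends only on those}\ U_I\ \hbox{for which}\ I\ \hbox{has no edge inside}\ \Omega\setminus S.
\end{equation}

Second, the vertices of a degenerate cube coincide. So the value of $\xi$ at the vertex $\omega$, as read from the type $\Phi_{\Omega\setminus\{\omega\}}(U)$, is almost surely the same for every $\omega$. Call it $\Psi(U)\in\{0,1\}$. By (a), $\bbE\Psi(U)=\delta$.

The next lemma is the only place where (c) is used. It is the step that fails for dense subsets of Abelian groups.

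\begin{lemma}\label{lem:cut}
If $\emptyset\neq S\subsetneq\Omega$ and $F$ is a primitive function of $S$-types, then
\[\bbE\big(F(\Phi_S(U))\ \big|\ U_I:\ I\not\supseteq\partial S\big)=0.\]
\end{lemma}

\begin{proof}
It suffices to show that $F(\Phi_S(U))$ is orthogonal to every product $\prod_{e\in\partial S}H_e$ in which $H_e$ is a bounded function of those $U_I$ with $e\notin I$. By Lemma~\ref{lem:CS}, with $R=\partial S$ and $R_I=I\cap\partial S$, this will follow from
\begin{equation}\label{eq:grid}
\bbE\prod_{\eta\in\{0,1\}^{\partial S}}F\big(\tau_S(v_S(\eta))\big)=0,
\end{equation}
where each $\eta$ is extended by zero to an element of $\bbN^\cE$.

For $\omega\in S$, let $R_\omega$ be the set of edges of $\partial S$ that contain $\omega$. These sets partition $\partial S$, and $v_\omega(\eta)$ depends only on $\eta|R_\omega$. Hence the product in~\eqref{eq:grid} runs over a grid $\prod_{\omega\in S}W_\omega$, where
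\[W_\omega=\sum_{e\in R_\omega}B_e.\]
Here $B_e:=\{u_{e,0},u_{e,1}\}$, except that for one edge in each $R_\omega$ we translate this pair by $\sum_{\omega\in e'\subseteq S}u_{e',0}$. The union of the pairs $B_e$ is still free.

Fix $\omega\in S$, and let $V_0$ be spanned by the auxiliary vectors and the sets $W_{\omega'}$ with $\omega'\in S\setminus\{\omega\}$. Every factor in~\eqref{eq:grid} whose $\omega$th grid coordinate is $w$ is a function of $\xi_{V_0}[w]$. By (c), we may therefore replace $W_\omega$ with a set of the same size that is linearly independent modulo $V_0$, without changing the expectation.

After doing this for each $\omega\in S$ in turn, the union of the $W_\omega$ is free. Lemma~\ref{lem:types} then shows that any one factor is orthogonal to the product of the others. This proves~\eqref{eq:grid}.
\end{proof}

We can now rebuild the law of a non-degenerate cube from $\Phi$. The construction is a higher-dimensional relative of the three-variable model for corners in~\cite{Chu11,Man21}. For each $I\subseteq\cE$, and each connected component $Q$ of the graph $(\Omega,\cE\setminus I)$, take an independent uniform variable $U_{I,Q}$. Let $Q_I(\omega)$ be the component containing $\omega$, and set
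\[U^{(\omega)}:=\big(U_{I,Q_I(\omega)}\big)_{I\subseteq\cE}.\]
Each $U^{(\omega)}$ has the same law as $U$. For $S\subsetneq\Omega$, define
\[\tau'_S:=\Phi_S(U^{(\omega)})\qquad\hbox{for any}\ \omega\notin S.\]
The choice of $\omega$ is immaterial: for each $I$ allowed by~\eqref{eq:depends}, the set $\Omega\setminus S$ lies in a single component.

\begin{lemma}\label{lem:model}
If $v\in V^\Omega$ is free, then $(\tau'_S)_{S\subsetneq\Omega}$ has the same law as $(\tau_S(v_S))_{S\subsetneq\Omega}$.
\end{lemma}

\begin{proof}
For any one $S$, the subfamilies indexed by the subsets of $S$ have the same law. Indeed, all those $\tau'_{S'}$ can be computed from a single $U^{(\omega)}$ with $\omega\notin S$, and $v_S(\mathbf n)$ is free.

List the sets $S$ in order of non-decreasing size. It remains to show that, for $S\neq\emptyset$, the conditional law of the $S$th member given the earlier members is the same in both families. Any bounded Borel function of the $S$-type is the sum of a primitive function $F$ and a function of the $S'$-types with $S'\subsetneq S$. So it suffices to prove that, in each family, $F$ has conditional expectation zero given the earlier members.

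No earlier set $S'$ contains $S$. For the family $(\tau_S(v_S))$, the claim therefore follows from Lemma~\ref{lem:types} with $W_\omega=\{v_\omega\}$.

For the other family, each earlier $\tau'_{S'}$ can be computed from $U^{(\omega')}$ for some $\omega'\in S\setminus S'$. Fix $\omega\notin S$. If $I\supseteq\partial S$, then $Q_I(\omega)$ is disjoint from $S$. So the coordinates of $U^{(\omega)}$ indexed by these $I$ occur in none of the $U^{(\omega')}$ with $\omega'\in S$. By Lemma~\ref{lem:cut}, integrating $F(\Phi_S(U^{(\omega)}))$ over just those coordinates gives zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Let $v\in V^\Omega$ be free, so that $\sum_\omega v_\omega\neq0$. By Lemma~\ref{lem:model} and (a),
\begin{equation}\label{eq:contra}
\bbE\prod_{\omega\in\Omega}\Psi(U^{(\omega)})=\bbE\prod_{\omega\in\Omega}\xi(y_\omega(v))\leq\delta^{C_0}-\eps.
\end{equation}

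Now let $R$ be the set of nonempty subsets of $\Omega\setminus\{0\}$, so that $2^{|R|}=C_0$. For $I\subseteq\cE$, let $R_I:=\{J\in R:\partial J\subseteq I\}$. Lemma~\ref{lem:CS}, with every $H_\rho$ equal to $1$, gives
\[\delta^{C_0}\leq\bbE\prod_{\eta\in\{0,1\}^R}\Psi(U^\eta).\]
Since $0\leq\Psi\leq1$, this remains true if we keep only the factors indexed by the distinct vectors $\eta(\omega):=(1_J(\omega))_{J\in R}$, for $\omega\in\Omega$.

A set $J$ satisfies $\partial J\subseteq I$ exactly when it is a union of components of $(\Omega,\cE\setminus I)$. Hence $\eta(\omega)$ and $\eta(\omega')$ agree on $R_I$ if and only if $Q_I(\omega)=Q_I(\omega')$. It follows that $(U^{\eta(\omega)})_\omega$ has the same law as $(U^{(\omega)})_\omega$. So the left-hand side of~\eqref{eq:contra} is at least $\delta^{C_0}$, which is the required contradiction.
\end{proof}

\subsection{Completed proof of Theorem A}

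\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:rich}, $G$ is $(N,r)$-rich, where $r$ is absolute and $N\to\infty$ with $n$. Let $C:=C_0^{\,r}$. Below, $o(1)$ tends to zero as $n\to\infty$, uniformly in $G$ and $E$.

For $g\in G$, let
\[E_g:=\{x:\ T_\omega^gx\in E\ \hbox{for all}\ \omega\in\Omega\},\]
so that $\mu(E_g)=\cube_E(g)$. Since $T_\omega^{gh}=T_\omega^gT_\omega^h$, we have $\cube_E(gh)\geq\cube_{E_g}(h)$. Applying Proposition~\ref{prop:class} to $E_g$ therefore gives
\[\int\cube_E(gh)\,\nu(\d h)\geq\cube_E(g)^{C_0}-o(1)\qquad\hbox{for every}\ g\in G.\]

Let $p_j:=\int\cube_E\,\d\nu^{*j}$, with $p_0=\cube_E(e)=\delta$. Integrating the last inequality and using convexity gives $p_{j+1}\geq p_j^{C_0}-o(1)$. Hence $p_r\geq\delta^C-o(1)$, and richness implies that
\[\int\cube_E(g)\,\d g\geq p_r-1/N\geq\delta^C-o(1).\]
By Proposition~\ref{prop:constant}, the function $\cube_E$ differs from its mean by $o(1)$ in $L^2(G)$. Chebyshev's Inequality completes the proof.
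\end{proof}

\begin{remark}
Theorem A has an ergodic counterpart. Let $T_1,\ldots,T_k$ be commuting measure-preserving actions of the finitary alternating group $\bigcup_nA_n$ on a probability space $(X,\lambda)$, and let $T_\omega^g:=\prod_{i:\,\omega_i=1}T_i^g$. For measurable $B\subseteq X$, apply Theorem A to the sets
\[\{(g_1,\ldots,g_k)\in A_n^k:\ T_1^{g_1}\cdots T_k^{g_k}x\in B\}\]
and integrate over $x$. By convexity,
\[\liminf_{n\to\infty}\ \frac1{|A_n|}\sum_{g\in A_n}\lambda\Big(\bigcap_{\omega\in\Omega}(T_\omega^g)^{-1}B\Big)\geq\lambda(B)^C.\]
No ergodicity is assumed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS74} Ajtai, M., Szemer\'edi, E.: Sets of lattice points that form no squares. Stud. Sci. Math. Hungar. \textbf{9}, 9--11 (1974)

\bibitem{Aus08} Austin, T.: On exchangeable random variables and the statistics of large graphs and hypergraphs. Probab. Surv. \textbf{5}, 80--145 (2008)

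\bibitem{Aus16} Austin, T.: Ajtai--Szemer\'edi theorems over quasirandom groups. In: Recent Trends in Combinatorics, IMA Vol. Math. Appl., vol. 159. Springer (2016). arXiv:1503.08746

\bibitem{Beh46} Behrend, F.A.: On sets of integers which contain no three terms in arithmetical progression. Proc. Nat. Acad. Sci. U.S.A. \textbf{32}, 331--332 (1946)

\bibitem{BMZ97} Bergelson, V., McCutcheon, R., Zhang, Q.: A Roth theorem for amenable groups. Amer. J. Math. \textbf{119}, 1173--1211 (1997)

\bibitem{BRZ} Bergelson, V., Robertson, D., Zorin-Kranich, P.: Triangles in Cartesian squares of quasirandom groups. Combin. Probab. Comput. \textbf{26} (2017). arXiv:1410.5385

\bibitem{BT14} Bergelson, V., Tao, T.: Multiple recurrence in quasirandom groups. Geom. Funct. Anal. \textbf{24}, 1--48 (2014)

\bibitem{Chu11} Chu, Q.: Multiple recurrence for two commuting transformations. Ergodic Theory Dynam. Systems \textbf{31}, 771--792 (2011)

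\bibitem{FSSSZ} Fox, J., Sah, A., Sawhney, M., Stoner, D., Zhao, Y.: Triforce and corners. Math. Proc. Cambridge Philos. Soc. \textbf{169}, 209--223 (2020)

\bibitem{FK78} Furstenberg, H., Katznelson, Y.: An ergodic Szemer\'edi theorem for commuting transformations. J. Analyse Math. \textbf{34}, 275--291 (1978)

\bibitem{Gow07} Gowers, W.T.: Hypergraph regularity and the multidimensional Szemer\'edi theorem. Ann. of Math. \textbf{166}, 897--946 (2007)

\bibitem{Gow08} Gowers, W.T.: Quasirandom groups. Combin. Probab. Comput. \textbf{17}, 363--387 (2008)

\bibitem{Hal59} Hall, P.: Some constructions for locally finite groups. J. London Math. Soc. \textbf{34}, 305--319 (1959)

\bibitem{JLO} Jaber, M., Lovett, S., Ostuni, A.: Corners in quasirandom groups via sparse mixing. Preprint, arXiv:2411.02702

\bibitem{Kal05} Kallenberg, O.: Probabilistic Symmetries and Invariance Principles. Springer (2005)

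\bibitem{LS08} Larsen, M., Shalev, A.: Characters of symmetric groups: sharp bounds and applications. Invent. Math. \textbf{174}, 645--687 (2008)

\bibitem{LT24} Larsen, M., Tiep, P.H.: Uniform character bounds for finite classical groups. Ann. of Math. \textbf{200}, 1--70 (2024)

\bibitem{LS05} Liebeck, M.W., Shalev, A.: Fuchsian groups, finite simple groups and representation varieties. Invent. Math. \textbf{159}, 317--367 (2005)

\bibitem{Man21} Mandache, M.: A variant of the corners theorem. Math. Proc. Cambridge Philos. Soc. \textbf{171}, 607--621 (2021)

\bibitem{Mer90} Mermin, N.D.: Simple unified form for the major no-hidden-variables theorems. Phys. Rev. Lett. \textbf{65}, 3373--3376 (1990)

\bibitem{Sol04} Solymosi, J.: A note on a question of Erd\H{o}s and Graham. Combin. Probab. Comput. \textbf{13}, 263--267 (2004)

\bibitem{ZK17} Zorin-Kranich, P.: Corners over quasirandom groups. Combin. Probab. Comput. \textbf{26} (2017). arXiv:1507.00844

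\end{thebibliography}

\end{document}
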